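\documentclass[12pt]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Rea}{Re}

\begin{document}

\title[Low lying spectrum of randomly wiggled waveguides]{Low lying spectrum of randomly wiggled waveguides without perturbation theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
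We give a short proof of the deterministic and probabilistic lower bounds of Borisov and Veseli\'c for the first eigenvalue of a finite segment of a randomly wiggled strip. The expansion of the eigenvalue is replaced by the Poincar\'e inequality on an interval, applied to a single transversal Fourier coefficient of the ground state. The original constants are retained, and the upper bound on the disorder no longer depends on the length of the segment. The initial length scale estimate follows.
\end{abstract}

\maketitle

\section{Introduction}

Waves in a disordered medium are expected to be localized at energies near the bottom of the spectrum. A proof by multiscale analysis starts from an initial length scale estimate: with high probability, the Green's function of a large finite sample decays exponentially, see e.g.\ \cite{Stollmann}. This is usually derived by showing that the lowest eigenvalue of the sample is unlikely to be very close to its minimal value. Monotone dependence on the random variables is of great help here. Among waveguides, it is present for strips of random width \cite{KS} and for random Robin boundary conditions \cite{ACNT}.

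Borisov and Veseli\'c \cite{BV11} considered a strip of width $\pi$ whose cross-sections are shifted vertically by a random function. This model is not monotone. For a segment of $N$ cells they proved a deterministic lower bound on the first eigenvalue \cite[Theorem 4.1]{BV11} and deduced their main result, a probabilistic bound \cite[Theorem 3.1]{BV11}. They straighten the strip, estimate the reduced resolvent in $W_2^2$, and expand the eigenvalue in all $N$ parameters at once. A cancellation in the second order term is then resolved by a double Fourier series. Controlling the remainder requires a perturbation of size $O(N^{-7})$. The perturbative method was subsequently applied to curved waveguides \cite{BV13}, and it was sharpened and extended to abstract perturbations in \cite{BGV,BTV}. In \cite{BGV} the admissible coupling is $O(N^{-4})$.

In this paper we prove both theorems of \cite{BV11} directly from the quadratic form. It suffices that the cross-sections are shifted by at most $1/4$, whatever the value of $N$.

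The idea is to leave the strip unstraightened. If its lower boundary is the graph of $h$ and $u$ is the ground state, we consider
\[
z(x_1)=\sqrt{2/\pi}\int u(x_1,x_2)\,\E^{\iu x_2}\di x_2 .
\]
The function $\E^{\iu x_2}$ does not depend on $h$, but its real and imaginary parts span the lowest transversal mode $\sin(x_2-h(x_1))$ of every cross-section. Small longitudinal energy forces $z$ to be nearly constant. Nearly minimal transversal energy forces $z$ to be nearly a real multiple of $\iu\E^{\iu h}$. The two demands conflict unless $h$ is nearly constant, and this gives a lower bound in terms of the variance of $h$. For the probabilistic statement, it is then enough to have one well bent cell in each block of cells, so no large deviations principle is needed.

Let us indicate what is taken from earlier work. The model, the form of the statements and the use of Neumann bracketing are those of \cite{BV11}; the bracketing scheme goes back to \cite{MH}. Briet, Abdou Soimadou and Krej\v{c}i\v{r}\'{\i}k \cite[Section 3]{BAK} show, by compactness and the transversal spectral gap, that a non-constant $h$ strictly raises the first eigenvalue of a segment. Lemma~\ref{l:variance} below is a quantitative version of this fact. Spreading the positivity of one cell along a strip by a one-dimensional inequality is a known device. It is used for Hardy inequalities in \cite{EKK,BAK} and, in a manner close to ours, for Lifshitz tails by Klopp and Nakamura \cite[Sections 2 and 3]{KN}. A different reduction to one dimension is carried out for thin, randomly twisted tubes in \cite{KKR}. The decay of the Green's function is obtained by the standard exponential weights of \cite{CT,Agmon}. The new ingredient is the proof of Lemma~\ref{l:variance} by means of $z$. No result of the cited papers is used in the proofs.

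Section~\ref{s:model} fixes the notation, and Section~\ref{s:probab} contains the probabilistic statements. In Section~\ref{s:reduction} they are derived from two deterministic bounds, which are proved in Section~\ref{s:deterministic}.

\section{Model}
\label{s:model}

Fix a cell length $l\geqslant1$ and a real function $g\in C_0^2(0,l)$ with $g\not\equiv0$ and $|g|\leqslant1$. This includes the normalization chosen in \cite{BV11}. Let $\omega=(\omega_k)_{k\in\ZZ}$ be independent random variables with a common non-trivial distribution $\mu$ on $[0,1]$. We write $\PP$ for their joint law and $m:=\EE\{\omega_k\}>0$ for their mean. For a coupling constant $\kappa>0$, the profile of the waveguide is
\[
h(x_1):=\kappa\sum_{k\in\ZZ}\omega_k\,g(x_1-kl).
\]
The segment consisting of the $N$ cells with indices $j,\dots,j+N-1$ is
\[
D_{\kappa,\omega}(N,j):=\{x\in\RR^2\mid jl<x_1<(j+N)l,\ h(x_1)<x_2<h(x_1)+\pi\}.
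\]
Let $\cH_{\kappa,\omega}(N,j)$ be the negative Laplacian on this set, with Dirichlet conditions on the two curved sides and Neumann conditions on the two vertical ones. Its quadratic form is $\int|\nabla u|^2$, defined on the functions in $W_2^1$ which vanish on the curved sides. Its lowest eigenvalue is called $\lambda_{\kappa,\omega}(N,j)$. We omit $j$ when $j=0$, and we put
\[
L:=Nl,\qquad \|\omega\|_{N,2}^2:=\omega_0^2+\dots+\omega_{N-1}^2 .
\]
As in \cite{BV11}, the results involve
\[
\widetilde g:=g-\frac1l\int_0^l g(t)\di t,\qquad
c_2:=\frac{3\|\widetilde g\|_{L_2(0,l)}^2}{2\,l^3},\qquad
c_3:=\frac{3\|\widetilde g\|_{L_2(0,l)}^2}{5000\,l^7}.
\]
Since $g$ is not constant and $|g|\leqslant 1$, we have $0<\|\widetilde g\|^2_{L_2(0,l)}\leqslant l$. Hence $c_2>0$ and $0<c_3<1/4$.

\section{Probability of low lying eigenvalues and decay of the Green's function}
\label{s:probab}

For a straight segment the lowest eigenvalue equals one. The main theorem says that a random segment is unlikely to have an eigenvalue near this value.

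\begin{theorem}
\label{th:main}
Let $\gamma>4$ and $b>0$, and set $c_4:=\mu([m,1])>0$. There is an $N_1$ such that for all integers $N\geqslant N_1$ and all $\kappa$ with
\begin{equation}
\label{e:kappa}
b\,N^{\frac1\gamma-\frac14}\leqslant\kappa\leqslant\frac14
\end{equation}
we have
\begin{equation}
\label{e:main}
\PP\left(\lambda_{\kappa,\omega}(N)-1\leqslant 2N^{-\frac12}\right)
\leqslant N^{1-\frac1\gamma}\,\E^{-c_4N^{1/\gamma}}.
\end{equation}
In particular, if $\gamma>34$, then for all sufficiently large $N$ the interval
\[
I_N:=\left[\frac{2N^{\frac1\gamma-\frac14}}{m\sqrt{c_2}},\ c_3N^{-\frac{15}{2\gamma}}\right]
\]
is non-empty and \eqref{e:main} holds for every $\kappa\in I_N$.
\end{theorem}

\begin{remark}
The constant $c_4$ depends on $\mu$ only. Thus the last assertion contains \cite[Theorem 3.1]{BV11}, where the threshold is $N^{-1/2}$. In Section 3 of the arXiv version of \cite{BV11}, the norm of $\widetilde g$ in the definition of $c_2$ is not squared, whereas in Theorem 4.1 there it is. Since $b$ is arbitrary, both readings are covered.
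\end{remark}

The corresponding initial length scale estimate is as follows. It contains the corollary to \cite[Theorem 3.1]{BV11}, which has $48\sqrt N$ in place of $N^{1/4}$.

\begin{corollary}
\label{c:green}
Let $N\geqslant N_1$ and let $\kappa$ satisfy \eqref{e:kappa}. For $\alpha,\beta>0$ put
\[
A:=\{x\in D_{\kappa,\omega}(N)\mid x_1\leqslant\alpha\},\qquad
B:=\{x\in D_{\kappa,\omega}(N)\mid x_1\geqslant L-\beta\}.
\]
With probability at least $1-N^{1-\frac1\gamma}\E^{-c_4N^{1/\gamma}}$, every $\lambda\leqslant1+1/(2\sqrt N)$ lies in the resolvent set of $\cH_{\kappa,\omega}(N)$ and satisfies
\[
\big\|\chi_A(\cH_{\kappa,\omega}(N)-\lambda)^{-1}\chi_B\big\|
\leqslant2\sqrt N\,\E^{-\dist(A,B)/N^{1/4}} .
\]
\end{corollary}

\section{Proof of Theorem \ref{th:main} and Corollary \ref{c:green}}
\label{s:reduction}

The deterministic input is the following theorem. By translation it applies to the segments with $j\neq0$ as well.

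\begin{theorem}
\label{th:det}
Let $N\in\NN$, and let $\omega$ be a real sequence with $\kappa|\omega_k|\leqslant1/4$ for $k=0,\dots,N-1$. Then
\begin{align}
\label{e:det1}
\lambda_{\kappa,\omega}(N)-1&\geqslant c_2\frac{\kappa^2\|\omega\|_{N,2}^2}{N^3},
\\
\label{e:det2}
\lambda_{\kappa,\omega}(N)-1&\geqslant
\frac14\min\left\{\frac1{N^2l^2},\ c_2\frac{\kappa^2\|\omega\|_{N,2}^2}{N}\right\}.
\end{align}
\end{theorem}

Inequality \eqref{e:det1} is the conclusion of \cite[Theorem 4.1]{BV11}. The hypothesis made there, $\kappa\|\omega\|_{N,2}\leqslant c_3N^{-7}$, implies ours because $c_3<1/4$.

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $K:=\lceil N^{1/\gamma}\rceil$. Divide $\{0,\dots,N-1\}$ into $\lfloor N/K\rfloor$ blocks of consecutive indices, each of some length $n$ with $K\leqslant n<2K\leqslant4N^{1/\gamma}$. Call a block good if it contains an index $k$ with $\omega_k\geqslant m$. By independence, the probability that some block is not good is at most
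\[
\frac NK\,(1-c_4)^K\leqslant N^{1-\frac1\gamma}\,\E^{-c_4N^{1/\gamma}} .
\]
For a good block $\{j,\dots,j+n-1\}$, inequalities \eqref{e:det2} and \eqref{e:kappa} give
\[
\lambda_{\kappa,\omega}(n,j)-1
\geqslant\frac14\min\left\{\frac1{n^2l^2},\frac{c_2\kappa^2m^2}{n}\right\}
\geqslant N^{-\frac12}\min\left\{\frac{N^{\frac12-\frac2\gamma}}{64\,l^2},\ \frac{c_2b^2m^2}{16}N^{\frac1\gamma}\right\}.
\]
As $\gamma>4$, the last minimum exceeds $2$ for all $N$ beyond some $N_1$. By Neumann bracketing, $\lambda_{\kappa,\omega}(N)$ is at least the smallest of the eigenvalues of the blocks. So $\lambda_{\kappa,\omega}(N)-1>2N^{-1/2}$ whenever all blocks are good, which proves \eqref{e:main}.

For the last assertion take $b=2/(m\sqrt{c_2})$. Every $\kappa\in I_N$ then satisfies \eqref{e:kappa}, since $c_3<1/4$. The condition $\gamma>34$ is equivalent to $\frac1\gamma-\frac14<-\frac{15}{2\gamma}$, so $I_N$ is non-empty for large $N$.
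\end{proof}

\begin{proof}[Proof of Corollary \ref{c:green}]
By Theorem~\ref{th:main} it suffices to consider $\omega$ with $\lambda_{\kappa,\omega}(N)>1+2N^{-1/2}$. The line $x_2=\pi/2$ runs inside the waveguide, so $\dist(A,B)=\max\{L-\alpha-\beta,0\}$. Put
\[
a:=N^{-1/4},\qquad w(x):=\exp\big(a\max\{L-\beta-x_1,0\}\big).
\]
Then $w=1$ on $B$, $w\geqslant\E^{a\dist(A,B)}$ on $A$, and $|\nabla w|\leqslant aw$. For $\phi\in L_2(D_{\kappa,\omega}(N))$ let $v:=(\cH_{\kappa,\omega}(N)-\lambda)^{-1}\chi_B\phi$. Testing the equation for $v$ with $w^2v$, we find
\begin{align*}
\|\phi\|\,\|wv\|&\geqslant\Rea\langle\chi_B\phi,w^2v\rangle
=\|\nabla(wv)\|^2-\|v\nabla w\|^2-\lambda\|wv\|^2\\
&\geqslant\big(\lambda_{\kappa,\omega}(N)-a^2-\lambda\big)\|wv\|^2
\geqslant\frac{\|wv\|^2}{2\sqrt N}.
\end{align*}
Hence $\E^{a\dist(A,B)}\|\chi_Av\|\leqslant\|wv\|\leqslant2\sqrt N\,\|\phi\|$.
\end{proof}

\section{Deterministic lower bounds}
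\label{s:deterministic}

Under the hypothesis of Theorem~\ref{th:det} we have $|h|\leqslant1/4$ on $(0,L)$. Throughout this section $\|\cdot\|$ is the norm in $L_2(0,L)$, and
\[
E:=\lambda_{\kappa,\omega}(N)-1 .
\]
Let $u$ be a real normalized ground state, extended by zero to $S:=(0,L)\times\RR$. Owing to the Dirichlet condition, $u\in W_2^1(S)$.

For almost every $x_1$ we may expand $u(x_1,\cdot)$ in the Dirichlet eigenfunctions $\sqrt{2/\pi}\,\sin n(x_2-h(x_1))$ of the cross-section. Their eigenvalues are $1,4,9,\dots$, and the first coefficient is
\[
s(x_1):=\sqrt{2/\pi}\int_\RR u(x)\sin(x_2-h(x_1))\di x_2 .
\]
Therefore $\|s\|\leqslant1$ and $\int_S(\p_2u)^2\geqslant\|s\|^2+4(1-\|s\|^2)$. It follows that
\begin{equation}
\label{e:gap}
E\geqslant\int_S(\p_1u)^2\di x+3\,(1-\|s\|^2),
\end{equation}
with both terms on the right non-negative.

\begin{lemma}
\label{l:variance}
Let $h_0$ be the mean of $h$ over $(0,L)$, and let $V:=\|h-h_0\|^2/L$ be its variance. Then
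\[
E\geqslant\frac{3V}{2L^2}.
\]
\end{lemma}

\begin{proof}
Define $z\in W_2^1(0,L)$ and $r$ by
\[
z(x_1):=\sqrt{2/\pi}\int_\RR u(x)\,\E^{\iu x_2}\di x_2,\qquad r:=\Rea\big(z\E^{-\iu h}\big).
\]
Then $z\E^{-\iu h}=r+\iu s$, so $\|s\|^2=\|z\|^2-\|r\|^2$. The functions $\sqrt{2/\pi}\cos x_2$ and $\sqrt{2/\pi}\sin x_2$ are orthonormal on every interval of length $\pi$. Bessel's inequality on each cross-section, applied to the real functions $u$ and $\p_1u$, gives $\|z\|\leqslant1$ and $\|z'\|^2\leqslant\int_S(\p_1u)^2$. Thus \eqref{e:gap} yields
\begin{equation}
\label{e:reduced}
E\geqslant\|z'\|^2+3\|r\|^2+3\,(1-\|z\|^2),
\end{equation}
again with non-negative terms.

Let $z_0$ be the mean of $z$. The Poincar\'e inequality on $(0,L)$ states that $\|z-z_0\|\leqslant\frac L\pi\|z'\|$. Put $\eta:=L^2E/2$, and note that $(L^2/\pi^2+1/3)E\leqslant\eta$ because $L\geqslant1$. From \eqref{e:reduced} and the Cauchy--Schwarz inequality we obtain
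\begin{align}
\label{e:upper}
\big\|\Rea(z_0\E^{-\iu h})\big\|^2&\leqslant\Big(\frac L\pi\|z'\|+\|r\|\Big)^2
\leqslant\Big(\frac{L^2}{\pi^2}+\frac13\Big)E\leqslant\eta,
\\
\label{e:mass}
L|z_0|^2=\|z\|^2-\|z-z_0\|^2&\geqslant1-\frac E3-\frac{L^2}{\pi^2}E\geqslant1-\eta .
\end{align}

Write $z_0=\pm\iu|z_0|\E^{\iu t}$ with $|t|\leqslant\pi/2$, so that $\Rea(z_0\E^{-\iu h})=\pm|z_0|\sin(h-t)$. We claim that
\begin{equation}
\label{e:sine}
\|\sin(h-t)\|^2\geqslant\tfrac45\,LV .
\end{equation}
If $|t|\leqslant\frac12$, then $|h-t|\leqslant\frac34$. For $|y|\leqslant\frac34$ we have $\sin^2y\geqslant y^2(1-y^2/3)\geqslant\frac45y^2$, and \eqref{e:sine} follows since $\|h-t\|^2\geqslant LV$. If $|t|>\frac12$, then $\frac14\leqslant|h-t|\leqslant\frac\pi2+\frac14$. Hence $|\sin(h-t)|\geqslant\sin\frac14\geqslant|\sin h|$, and \eqref{e:sine} follows from the case $t=0$.

Combining \eqref{e:upper}, \eqref{e:sine} and \eqref{e:mass} gives $\eta\geqslant\frac45V(1-\eta)$. As $V\leqslant\frac1{16}$, we conclude that
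\[
\frac{L^2E}2=\eta\geqslant\frac{4V}{5+4V}\geqslant\frac34V. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:det}]
On each cell the best constant approximation of $h$ is its mean over that cell. Hence
\[
LV=\sum_{k=0}^{N-1}\int_0^l\big(\kappa\omega_kg(t)-h_0\big)^2\di t
\geqslant\kappa^2\|\omega\|_{N,2}^2\,\|\widetilde g\|_{L_2(0,l)}^2 ,
\]
and Lemma~\ref{l:variance} gives \eqref{e:det1}.

To prove \eqref{e:det2} we may assume $E\leqslant1/(4L^2)$. Consider $f(x_1):=\|u(x_1,\cdot)\|_{L_2(\RR)}$. By the triangle and Cauchy--Schwarz inequalities and \eqref{e:gap}, this function is continuous, and
\[
\max f-\min f\leqslant\int_0^L\|\p_1u(x_1,\cdot)\|_{L_2(\RR)}\di x_1
\leqslant\sqrt{LE}\leqslant\frac1{2\sqrt L}.
\]
Since $\|f\|=1$, we have $\max f\geqslant1/\sqrt L$, and so $f^2\geqslant1/(4L)$ everywhere. Thus the integral of $u^2$ over each cell $D_k:=D_{\kappa,\omega}(1,k)$ is at least $1/(4N)$. The restriction of $u$ to $D_k$ lies in the form domain of $\cH_{\kappa,\omega}(1,k)$. Applying \eqref{e:det1} to the single cells, we arrive at
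\[
E=\sum_{k=0}^{N-1}\int_{D_k}\big(|\nabla u|^2-u^2\big)\di x
\geqslant\sum_{k=0}^{N-1}c_2\kappa^2\omega_k^2\int_{D_k}u^2\di x
\geqslant c_2\frac{\kappa^2\|\omega\|_{N,2}^2}{4N}. \qedhere
\]
\end{proof}

\end{document}
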